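\documentclass{article}
\usepackage{amsfonts}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{Gaussian completion of Brownian local time and the central limit
theorem for its $L^{2}$ modulus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the central limit theorem of Chen, Li, Marcus and
Rosen for the $L^{2}$ modulus of continuity of Brownian local time. After a
small independent noise is added, the martingale term in Tanaka's formula
agrees, on each event of a countable partition, with a Gaussian process in the
space variable. This reduces the theorem to the classical one for weighted sums
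of squares of independent normal variables.
\end{abstract}

\section{Introduction}

Consider a standard Brownian motion $B$ with jointly continuous local time
$L_{t}(x)$, and for $t,h>0$ put
\[
G_{t}(h)=\int_{\R}(L_{t}(x+h)-L_{t}(x))^{2}dx,\qquad
\alpha_{t}=\int_{\R}L_{t}(x)^{2}dx .
\]
The following result is due to Chen, Li, Marcus and Rosen \cite{CLMR}.

\begin{theorem}\label{thm1}
Let $t>0$, and let $\eta$ be a standard normal variable independent of $B$.
As $h\downarrow0$,
\[
h^{-3/2}\left(G_{t}(h)-4th\right)\overset{\mathcal{L}}{\longrightarrow}
8\sqrt{\frac{\alpha_{t}}{3}}\,\eta .
\]
The convergence is stable, that is, it holds jointly with $B$.
\end{theorem}

The original proof computes the limits of all moments. Hu and Nualart \cite{HN}
and Rosen \cite{Ro} found shorter proofs by approximating $G_{t}(h)-4th$ with a
martingale in $t$. Campese \cite{Ca}, and Campese, Lengert and Podolskij
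\cite{CLP}, treat more general functionals, starting from Perkins' theorem that
$x\mapsto L_{t}(x)$ is a semimartingale. These four papers all apply a
martingale limit theorem, so they must find the limits of a quadratic variation
and of a covariation. This is the main work in \cite{HN}, where it is done with
heat kernel estimates and backward It\^{o} integrals, and in \cite{Ro}, where it
rests on the differentiability of renormalized triple intersection local times.

The proof below has no such step. Up to a Lipschitz function,
$\frac12L_{t}(x)$ equals $\int_{0}^{t}I_{\{B_{s}\leq x\}}dB_{s}$. Given a
deterministic function $\ell$, we stop this integral when the local time is
about to exceed $\ell$, and we add independent noise whose variance density is
the unused part of $\ell$. The sum is exactly a Gaussian process in $x$, with
independent increments. For such a process the central limit theorem is
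elementary, and it remains true conditionally on any fixed event. We apply it on
an event where $L_{t}$ lies just below $\ell$. There the stopping has no effect
and the added noise is small. Countably many such events cover the probability
space. From stochastic calculus we need only Tanaka's formula, the occupation
formula, the It\^{o} isometry and the exponential martingale, and the only
regularity of $L$ that we use is its continuity.

The ingredients have earlier sources. Making the quadratic variation of a
martingale deterministic, by stopping it and appending independent noise, is a
standard device; see Bolthausen \cite{Bo} and, for vector martingales,
\cite{CMU}. The computation in Proposition \ref{prop} is a variant of the one by
which A\"{\i}d\'{e}kon, Hu and Shi \cite{AHS} construct a white noise from a
process and its local time. Splitting a mixing limit theorem according to the
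values of a discrete random variable is R\'{e}nyi's method for random sums
\cite{Re}. Central limit theorems for moduli of Gaussian processes are known in
much greater generality than we need \cite{MR}. It is observed in \cite{CLMR}
that the Eisenbaum isomorphism argument, which carries the law of large numbers
over from Gaussian processes to local times, does not carry over the central
limit theorem. The contribution of this note is to combine the devices above
into a transfer that does.

Section 2 contains the Gaussian lemma and the completion. Theorem \ref{thm1} is
deduced from them in Section 3.

\section{Gaussian completion of the local time}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and the inner product of
$L^{2}(\R)$, and set
\[
\Delta_{h}f(x)=f(x+h)-f(x),\qquad
S_{h}(f,m)=h^{-3/2}\left(\|\Delta_{h}f\|^{2}-hm\right),
\]
and $\phi_{h}(x)=(h-|x|)^{+}$. Let $W$ be a Brownian motion independent of $B$.
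If $\rho\geq0$ is a bounded Borel function with compact support, define
\[
W_{\rho}(x)=W\left(\int_{-\infty}^{x}\rho(y)dy\right),\qquad x\in\R .
\]
For deterministic $\rho$ this is a centered Gaussian process with independent
increments. The next lemma is classical, and we prove it for completeness.

\begin{lemma}\label{lem}
Let $\rho$ be deterministic, let $m=\int_{\R}\rho$, and let $\Gamma$ be a
continuous process with the same law as $W_{\rho}$.
\begin{itemize}
\item[(i)] For every $g\in L^{2}(\R)$ and $h>0$,
\[
\E\left[\left(\|g+\Delta_{h}\Gamma\|^{2}-\|g\|^{2}-hm\right)^{2}\right]
\leq4h^{2}\|\rho\|_{\infty}\|g\|^{2}+\tfrac43h^{3}\|\rho\|^{2}.
\]
\item[(ii)] For every event $A$ and every $\theta\in\R$,
\[
\lim_{h\downarrow0}\E\left[I_{A}\,e^{i\theta S_{h}(\Gamma,m)}\right]
=P(A)\,e^{-\frac23\theta^{2}\|\rho\|^{2}}.
\]
\end{itemize}
\end{lemma}

\begin{proof}
The centered Gaussian process $\Delta_{h}\Gamma$ has the continuous, compactly
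supported covariance kernel
\[
K(x,y)=\int_{\R}I_{(x,x+h]}(z)\,I_{(y,y+h]}(z)\,\rho(z)dz .
\]
Expanding it in the eigenfunctions of $K$ (the Karhunen--Lo\`{e}ve expansion)
gives $\|\Delta_{h}\Gamma\|^{2}=\sum_{k}\lambda_{k}\xi_{k}^{2}$. Here the
$\lambda_{k}$ are the positive eigenvalues of $K$, and the $\xi_{k}$ are
independent standard normal variables in the closed linear span of $\Gamma$. By
Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{align}
\sum_{k}\lambda_{k}&=\int_{\R}K(x,x)dx=hm,\notag\\
\sum_{k}\lambda_{k}^{2}&=\int_{\R^{2}}K(x,y)^{2}dxdy
=\int_{\R^{2}}\phi_{h}(z-z')^{2}\rho(z)\rho(z')dzdz'\notag\\
&=h^{3}\int_{-1}^{1}(1-|u|)^{2}\,\big(\rho,\rho(\cdot+hu)\big)\,du
\leq\tfrac23h^{3}\|\rho\|^{2},\label{hs}\\
(g,Kg)&=\int_{\R}\left(\int_{z-h}^{z}g(x)dx\right)^{2}\rho(z)dz
\leq h^{2}\|\rho\|_{\infty}\|g\|^{2}.\label{op}
\end{align}

The variable that is squared in (i) is the sum of $2(g,\Delta_{h}\Gamma)$ and
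$\sum_{k}\lambda_{k}(\xi_{k}^{2}-1)$. These two terms are centered and
uncorrelated, with variances $4(g,Kg)$ and $2\sum_{k}\lambda_{k}^{2}$. This
proves (i).

For (ii), write $\theta S_{h}(\Gamma,m)=\sum_{k}\mu_{k}(\xi_{k}^{2}-1)$ with
$\mu_{k}=\theta h^{-3/2}\lambda_{k}$. By (\ref{op}), (\ref{hs}) and the
continuity of translations in $L^{2}(\R)$,
\[
\sup_{k}|\mu_{k}|=O(h^{1/2}),\qquad
\sum_{k}\mu_{k}^{2}\longrightarrow\tfrac23\theta^{2}\|\rho\|^{2}.
\]
Fix a finite real linear combination $N$ of values of $\Gamma$. For each $h$,
write $N=\sum_{k}a_{k}\xi_{k}+N'$ with $N'$ centered Gaussian and independent
of the $\xi_{k}$, so that $\sum_{k}a_{k}^{2}+\E[(N')^{2}]=\E[N^{2}]$. For a
standard normal $\xi$, real $a$ and small real $\mu$,
\begin{align*}
\E\,e^{i\mu(\xi^{2}-1)+ia\xi}
&=(1-2i\mu)^{-1/2}\exp\left(-i\mu-\frac{a^{2}}{2(1-2i\mu)}\right)\\
&=\exp\left(-\mu^{2}-\frac{a^{2}}{2}+O\big(|\mu|(\mu^{2}+a^{2})\big)\right).
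\end{align*}
Taking the product over $k$ and multiplying by $\E\,e^{iN'}$, we get
\[
\E\left[e^{iN}e^{i\theta S_{h}(\Gamma,m)}\right]\longrightarrow
\E\left[e^{iN}\right]e^{-\frac23\theta^{2}\|\rho\|^{2}}.
\]
The variables $e^{iN}$ span a dense subspace of the square integrable functionals
of $\Gamma$, and $|e^{i\theta S_{h}(\Gamma,m)}|=1$. We may therefore replace
$e^{iN}$ by $P(A\,|\,\Gamma)$, which gives (ii).
\end{proof}

We now turn to the local time. Recall that $L_{s}(x)$ is nondecreasing in $s$,
has compact support in $x$, and satisfies the occupation formula
$\int_{0}^{s}f(B_{u})du=\int_{\R}f(x)L_{s}(x)dx$ for bounded Borel $f$. Define
the jointly continuous process
\begin{equation}\label{X}
X_{s}(x)=\tfrac12L_{s}(x)+x^{+}-(x-B_{s})^{+}.
\end{equation}
Tanaka's formula \cite[Chapter VI]{RY} states that for each $x$, almost surely,
\begin{equation}\label{tanaka}
X_{s}(x)=\int_{0}^{s}I_{\{B_{u}\leq x\}}dB_{u},\qquad s\geq0 .
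\end{equation}

Let $\mathcal{D}$ be the countable set of finite sums
$\sum_{j}c_{j}I_{[a_{j},b_{j})}$ with $a_{j},b_{j}$ and $c_{j}\geq0$ rational.
Fix $t>0$ and $\ell\in\mathcal{D}$, and consider the stopping time
\[
T=t\wedge\inf\{s\geq0:\ L_{s}(x)>\ell(x)\text{ for some }x\}.
\]
Since $L$ is continuous and nondecreasing in time, we always have
$L_{T}\leq\ell$, and $T=t$ on the event $\{L_{t}\leq\ell\}$.

\begin{proposition}\label{prop}
The continuous process $\Gamma^{\ell}=X_{T}+W_{\ell-L_{T}}$ has the same law as
$W_{\ell}$.
\end{proposition}

\begin{proof}
Take real numbers $c_{j},x_{j}$, $1\leq j\leq n$, and put
$f=\sum_{j}c_{j}I_{(-\infty,x_{j}]}$ and $M_{s}=\int_{0}^{s}f(B_{u})dB_{u}$. By
(\ref{tanaka}) and the occupation formula,
\[
\sum_{j}c_{j}X_{T}(x_{j})=M_{T},\qquad
\langle M\rangle_{T}=\int_{\R}f^{2}L_{T}\,dx .
\]
Given $B$, the variable $\sum_{j}c_{j}W_{\ell-L_{T}}(x_{j})$ is centered Gaussian
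with variance $\int_{\R}f^{2}\ell\,dx-\langle M\rangle_{T}$. Hence
\[
\E\,e^{i\sum_{j}c_{j}\Gamma^{\ell}(x_{j})}
=e^{-\frac12\int f^{2}\ell\,dx}\ \E\,e^{iM_{T}+\frac12\langle M\rangle_{T}}
=e^{-\frac12\int f^{2}\ell\,dx},
\]
because $\exp(iM+\frac12\langle M\rangle)$ is a bounded martingale on $[0,t]$.
The right-hand side equals $\E\,e^{i\sum_{j}c_{j}W_{\ell}(x_{j})}$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}

Put $U_{h}=S_{h}(X_{t},t)$. We first replace $L_{t}$ by $2X_{t}$, and then
compare $U_{h}$ with the corresponding functional of a completion of $X_{t}$.

\medskip
\textit{Step 1.} By (\ref{X}), $2X_{t}=L_{t}+2b$, where
$b(x)=x^{+}-(x-B_{t})^{+}$. The function $b$ is monotone and $1$-Lipschitz, with
total variation $|B_{t}|$, so $\|\Delta_{h}b\|^{2}\leq h^{2}|B_{t}|$. Since
$(x+h)^{+}-2x^{+}+(x-h)^{+}=\phi_{h}(x)$, a change of variables gives
\[
(\Delta_{h}L_{t},\Delta_{h}b)
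=\int_{\R}L_{t}(x)\big(\phi_{h}(x-B_{t})-\phi_{h}(x)\big)dx .
\]
This is at most $h^{2}\|L_{t}\|_{\infty}$ in absolute value, because
$\int\phi_{h}=h^{2}$. Expanding $\|\Delta_{h}(L_{t}+2b)\|^{2}$, we find that
almost surely
\begin{equation}\label{s1}
\left|h^{-3/2}(G_{t}(h)-4th)-4U_{h}\right|
\leq4h^{1/2}\left(\|L_{t}\|_{\infty}+|B_{t}|\right)\longrightarrow0 .
\end{equation}

\medskip
\textit{Step 2.} Fix $\varepsilon>0$. Since $L_{t}$ is continuous with compact
support, almost surely some $\ell\in\mathcal{D}$ satisfies
\[
0\leq\ell-L_{t}\leq\varepsilon,\qquad\|\ell-L_{t}\|\leq\varepsilon .
\]
Let $\Lambda$ be the first such $\ell$ in a fixed enumeration of $\mathcal{D}$.
It is a measurable function of $B$ and does not depend on $h$. Set
\[
\rho=\Lambda-L_{t},\qquad
V_{h}=S_{h}\left(X_{t}+W_{\rho},\ \textstyle\int\Lambda\right).
\]
On the event $\{\Lambda=\ell\}$, the stopping time associated with $\ell$ equals
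$t$, and so $V_{h}=S_{h}(\Gamma^{\ell},\int\ell)$. Let $A$ be any event and
$\theta\in\R$. By Proposition \ref{prop}, we may apply Lemma \ref{lem}(ii) to
$\Gamma^{\ell}$ and the event $A\cap\{\Lambda=\ell\}$. This gives, as
$h\downarrow0$,
\begin{equation}\label{s2}
\E\left[I_{A}e^{i\theta V_{h}}\right]
=\sum_{\ell\in\mathcal{D}}
\E\left[I_{A\cap\{\Lambda=\ell\}}e^{i\theta S_{h}(\Gamma^{\ell},\int\ell)}\right]
\longrightarrow\E\left[I_{A}e^{-\frac23\theta^{2}\|\Lambda\|^{2}}\right].
\end{equation}
The limit can be taken term by term, since the term indexed by $\ell$ is bounded
by $P(\Lambda=\ell)$.

\medskip
\textit{Step 3.} We show that $V_{h}$ is close to $U_{h}$, uniformly in $h$. Let
$g=\Delta_{h}X_{t}$. By (\ref{tanaka}) and the It\^{o} isometry,
\[
\E\|g\|^{2}=\int_{\R}\E\int_{0}^{t}I_{(x,x+h]}(B_{u})\,du\,dx=ht .
\]
Since $\int\Lambda=t+\int\rho$, we have
\[
V_{h}-U_{h}=h^{-3/2}\left(\|g+\Delta_{h}W_{\rho}\|^{2}-\|g\|^{2}
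-h\textstyle\int\rho\right).
\]
Conditionally on $B$, the functions $g$ and $\rho$ are deterministic and $W$ is a
Brownian motion. Moreover $\|\rho\|_{\infty}\leq\varepsilon$ and
$\|\rho\|\leq\varepsilon$. Lemma \ref{lem}(i) therefore yields
\begin{equation}\label{s3}
\E\left[(V_{h}-U_{h})^{2}\right]
\leq4\varepsilon h^{-1}\E\|g\|^{2}+\tfrac43\varepsilon^{2}
=4t\varepsilon+\tfrac43\varepsilon^{2}.
\end{equation}

\medskip
\textit{Step 4.} We have
$\big|\|\Lambda\|-\sqrt{\alpha_{t}}\big|\leq\|\rho\|\leq\varepsilon$, and the
functions $u\mapsto e^{i\theta u}$ and $u\mapsto e^{-\frac23\theta^{2}u^{2}}$ are
$|\theta|$-Lipschitz. Thus (\ref{s2}) and (\ref{s3}) imply
\[
\limsup_{h\downarrow0}\left|\E\left[I_{A}e^{i\theta U_{h}}\right]
-\E\left[I_{A}e^{-\frac23\theta^{2}\alpha_{t}}\right]\right|
\leq|\theta|\left(\sqrt{4t\varepsilon+\tfrac43\varepsilon^{2}}+\varepsilon\right).
\]
The left-hand side does not depend on $\varepsilon$, so it is zero. Replacing
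$\theta$ by $4\theta$ and using (\ref{s1}), we conclude that for every
$\theta\in\R$ and every event $A$ determined by $B$,
\[
\lim_{h\downarrow0}\E\left[I_{A}\,e^{i\theta h^{-3/2}(G_{t}(h)-4th)}\right]
=\E\left[I_{A}\,e^{-\frac{32}{3}\theta^{2}\alpha_{t}}\right]
=\E\left[I_{A}\,e^{8i\theta\sqrt{\alpha_{t}/3}\,\eta}\right].
\]
The case $A=\Omega$ is the convergence in law in Theorem \ref{thm1}, and the case
of general $A$ is its stability.\ \rule{0.5em}{0.5em}

\begin{thebibliography}{99}

\bibitem{AHS} E. A\"{\i}d\'{e}kon, Y. Hu and Z. Shi. An infinite-dimensional
representation of the Ray--Knight theorems. arXiv:2012.01761.

\bibitem{Bo} E. Bolthausen. Exact convergence rates in some martingale central
limit theorems. \textit{Ann. Probab.} \textbf{10} (1982), 672--688.

\bibitem{Ca} S. Campese. A limit theorem for moments in space of the increments
of Brownian local time. \textit{Ann. Probab.} \textbf{45} (2017).
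arXiv:1506.07358.

\bibitem{CLP} S. Campese, N. Lengert and M. Podolskij. Limit theorems for general
functionals of Brownian local times. arXiv:2311.01251.

\bibitem{CMU} M. D. Cattaneo, R. P. Masini and W. G. Underwood. Yurinskii's
coupling for martingales. arXiv:2210.00362.

\bibitem{CLMR} X. Chen, W. V. Li, M. B. Marcus and J. Rosen. A CLT for the
$L^{2}$ modulus of continuity of Brownian local time. \textit{Ann. Probab.}
\textbf{38} (2010), 396--438.

\bibitem{HN} Y. Hu and D. Nualart. Stochastic integral representation of the
$L^{2}$ modulus of Brownian local time and a central limit theorem.
\textit{Electron. Commun. Probab.} \textbf{14} (2009), 529--539.

\bibitem{MR} M. B. Marcus and J. Rosen. CLT for $L^{p}$ moduli of continuity of
Gaussian processes. \textit{Stochastic Process. Appl.} \textbf{118} (2008).
arXiv:math/0610894.

\bibitem{Re} A. R\'{e}nyi. On the central limit theorem for the sum of a random
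number of independent random variables. \textit{Acta Math. Acad. Sci. Hungar.}
\textbf{11} (1960), 97--102.

\bibitem{RY} D. Revuz and M. Yor. \textit{Continuous Martingales and Brownian
Motion}. Third edition, Springer, 1999.

\bibitem{Ro} J. Rosen. A stochastic calculus proof of the CLT for the $L^{2}$
modulus of continuity of local time. In \textit{S\'{e}minaire de Probabilit\'{e}s
XLIII}, Springer, 2011. arXiv:0910.2922.

\end{thebibliography}

\end{document}
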